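\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,bm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cV{{\mathcal V}}
\newcommand\KK{{\mathbb K}}
\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}
\renewcommand\SS{{\mathbb S}}
\newcommand\bu{{\bm u}}
\newcommand\bv{{\bm v}}
\newcommand\zero{{\mathbf 0}}
\newcommand\one{{\mathbf 1}}

\title{Initial matroids over perfect tracts: a proof by deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be a perfect tract and $F[\Gamma]$ its tropical extension by an ordered abelian group.
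A theorem of Smith says that a function with values in $F[\Gamma]$ defines a matroid exactly when all of its initial functions define $F$-matroids.
We give a short proof from the definitions.
It is an induction that deletes one element and applies the perfection of $F$ once.
It needs neither the three-term Pl\"ucker relations, nor the equivalence of weak and strong matroids, nor the perfection of $F[\Gamma]$.

The same lemmas give Smith's theorems on weak matroids and on flag matroids.
For flag matroids, they show that finite weight vectors suffice.
\end{abstract}

\section{Introduction}

A \emph{tract} $F$ consists of an abelian group $F^\times$ and a set $N_F$ of formal sums of its elements, which are regarded as summing to zero.
This is enough structure to write down the Pl\"ucker relations, and an \emph{$F$-matroid} in the sense of Baker and Bowler~\cite{BB} is a non-zero solution $P\colon\binom Er\to F$ of these relations, up to scaling.
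The Krasner hyperfield $\KK$ gives ordinary matroids, and the sign hyperfield $\SS$ gives oriented matroids.

The \emph{tropical extension} $F[\Gamma]$ attaches to each unit of $F$ a value in an ordered abelian group $\Gamma$, and tests a sum by its terms of least value.
Matroids over $\KK[\RR]$ and $\SS[\RR]$ are valuated and oriented valuated matroids respectively.
A function $P\colon\binom Er\to F[\Gamma]$ and a vector $\bu\in\Gamma^E$ determine an \emph{initial function} $P^\bu\colon\binom Er\to F$, which keeps the $F$-part of $P$ on the sets of least $\bu$-shifted value.
Our subject is the first main theorem of Smith~\cite{Smith} (Corollary~3.9 there).

\begin{thm}[Smith]\label{thm:A}
Let $F$ be a perfect tract, $\Gamma$ an ordered abelian group and $P\colon\binom Er\to F[\Gamma]$ a non-zero function.
Then $P$ is the Pl\"ucker vector of an $F[\Gamma]$-matroid if and only if $P^\bu$ is the Pl\"ucker vector of an $F$-matroid for every $\bu\in\Gamma^E$.
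\end{thm}

Here matroids are strong matroids, and \emph{perfect} means that the vectors of every $F$-matroid are orthogonal to its covectors.
This hypothesis cannot be dropped~\cite[Example~3.10]{Smith}.

The proof of the `if' direction in~\cite{Smith}, the only earlier one we know in this generality, has three parts.
An explicit weight vector handles the three-term relations.
An adaptation of a theorem of Bowler and Pendavingh~\cite{BP} then shows that $F[\Gamma]$ is perfect.
Finally, the theorem that weak matroids over a perfect tract are strong~\cite{DW,BB} supplies the remaining relations.

We use none of these three results, and treat all relations in the same way.
A Pl\"ucker relation asserts that a tuple $C$, indexed by an $(r+1)$-set $J$, is orthogonal to a tuple $D$, indexed by an $(r-1)$-set $I$.
We pick $a\in I\setminus J$ and choose $\bu$ so that one basis of $P^\bu$ contains $I$ and another avoids $a$.
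In the $F$-matroid $P^\bu\setminus a$, the initial part of $D$ is then a covector by hypothesis, and the initial part of $C$ is a vector by induction.
They are orthogonal because $F$ is perfect.
The proof quotes no theorem of matroid theory, and assumes nothing about $\Gamma$ or about the support of $P$.

One further application of our lemmas gives the corresponding result for flags.

\begin{thm}\label{thm:B}
Let $F$ be a perfect tract, $\Gamma$ an ordered abelian group and $P_i\colon\binom E{r_i}\to F[\Gamma]$ non-zero functions, with $r_1\le\dots\le r_\ell$.
Then $(P_1,\dots,P_\ell)$ defines a flag $F[\Gamma]$-matroid if and only if $(P_1^\bu,\dots,P_\ell^\bu)$ defines a flag $F$-matroid for every $\bu\in\Gamma^E$.
\end{thm}

Smith's second main theorem is this statement with $\bu$ ranging over $(\Gamma\cup\{\infty\})^E$.
It follows from Theorem~\ref{thm:B} (Remark~\ref{rem:nontoric}).
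In particular, infinite coordinates are not needed for the criterion, although \cite[Remark~3.7]{Smith} suggests otherwise.

\subsection{Motivation and related work}

\paragraph{Valuated matroids and initial matroids}
For valuated matroids, Theorem~\ref{thm:A} is due to Murota~\cite{Murota} and Speyer~\cite{Speyer}.
For oriented valuated matroids it can be derived, as Smith notes, from the work of Celaya, Loho and Yuen~\cite{CLY} on matroid subdivisions.
The polyhedral description of valuated flag matroids is due to Brandt, Eur and Zhang~\cite{BEZ}, and flag matroids over tracts were introduced by Jarra and Lorscheid~\cite{JL}.
Initial oriented matroids have recently been used to study the topology of real tropical linear spaces~\cite{ORS}.

\paragraph{Sources of the argument}
The idea of applying perfection to a proper minor within an induction comes from the proofs that weak matroids over perfect structures are strong.
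It goes back to Dress and Wenzel~\cite{DW}; the closest version to ours is that of Bowler and Pendavingh~\cite[Section~2.5]{BP}.
Lemma~\ref{lem:orth} appears for valuated matroids in~\cite[Section~3.2]{BP}, and Proposition~\ref{prop:easy} is contained in~\cite[Section~3]{Smith}.
We prove both again.
Lowering a weight to pass to a deletion is a standard device, used for instance in~\cite[Lemma~3.3]{Hirai}, and the first choice of weights in Lemma~\ref{lem:detect} also occurs in Smith's three-term computation.
Our contribution is to run the induction directly on the initial functions, stopping the weight of the deleted element exactly at a tie.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the definitions.
Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:A}.
Section~\ref{sec:further} applies the same lemmas to weak matroids and flag matroids.

\section{Preliminaries}\label{sec:prelim}

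\subsection{Tracts}

\begin{definition}
A \emph{tract} is an abelian group $F^\times$ with a set $N_F\subseteq\NN[F^\times]$ of \emph{null} sums, subject to the following conditions.
The empty sum is null, the identity $\one$ is not, multiplication by $F^\times$ preserves $N_F$, and there is exactly one element $-\one$ for which $\one+(-\one)$ is null.
\end{definition}

The axioms give $(-\one)^2=\one$.
We put $F=F^\times\cup\{\zero\}$ and ignore zero terms in sums.
Tuples $X,Y\in F^E$ are \emph{orthogonal}, written $X\perp Y$, if $\sum_{e\in E}X_eY_e$ is null.
Tuples with disjoint supports are always orthogonal.

\begin{definition}
Let $\Gamma$ be a totally ordered abelian group.
The \emph{tropical extension} $F[\Gamma]$ is the tract with group $F^\times\times\Gamma$ in which $\sum_i(x_i,\gamma_i)$ is null if and only if the sum of those $x_i$ with $\gamma_i$ least is null in $F$.
\end{definition}

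We write $\theta(x,\gamma)=x$ and $|(x,\gamma)|=\gamma$, with $\theta(\zero)=\zero$ and $|\zero|=\infty$.
The element $-\one$ of $F[\Gamma]$ is $(-\one,0)$.

\subsection{Matroids over tracts}

Let $E$ be a finite totally ordered set and $1\le r\le|E|$.
For $S\subseteq E$, let $\epsilon(e,S)$ be $-\one$ raised to the number of elements of $S$ greater than $e$.
Given any function $P\colon\binom Er\to F$ and sets $J\in\binom E{r+1}$ and $I\in\binom E{r-1}$, define tuples in $F^E$ by
\[
C_J(P)_e=\begin{cases}\epsilon(e,J)\,P(J-e)& e\in J\\ \zero& e\notin J\end{cases}
\quad,\qquad
D_I(P)_e=\begin{cases}\epsilon(e,I)\,P(I+e)& e\notin I\\ \zero& e\in I\end{cases}\,.
\]

\begin{definition}
A \emph{Pl\"ucker vector} is a non-zero function $P$ satisfying the \emph{Pl\"ucker relations}
\[
C_J(P)\perp D_I(P)\qquad\text{for all } I\in\tbinom E{r-1},\ J\in\tbinom E{r+1}\,.
\]
An \emph{$F$-matroid} is a Pl\"ucker vector up to scaling by $F^\times$.
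Its \emph{vectors} $\cV(P)$ are the tuples orthogonal to every $D_I(P)$, and its \emph{covectors} $\cV^*(P)$ are the tuples orthogonal to every $C_J(P)$.
The tract $F$ is \emph{perfect} if, for every Pl\"ucker vector $P$ over $F$, each vector is orthogonal to each covector.
\end{definition}

Up to scaling, the non-zero $C_J(P)$ and $D_I(P)$ are the circuits and cocircuits, so these are the usual notions for strong matroids.
If an involution is built into the pairing, as in~\cite{Smith}, the cocircuits and covectors are replaced by their conjugates.
This does not change which tracts are perfect.

The relations with $I\subset J$ hold for every function.
Indeed, if $J=I+p+q$ with $p<q$, the sum in question is $-P(I+q)P(I+p)+P(I+p)P(I+q)$.

For $a\in E$, we write $P\setminus a$ for the restriction of $P$ to $\binom{E-a}r$, and $X\setminus a$ for the restriction of a tuple $X$ to $E-a$.
If $I$ and $J$ avoid $a$, then
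\[
C_J(P)_a=\zero\,,\qquad C_J(P\setminus a)=C_J(P)\setminus a\,,\qquad D_I(P\setminus a)=D_I(P)\setminus a\,.
\]
The Pl\"ucker relations of $P\setminus a$ are therefore among those of $P$.
So if $P$ is a Pl\"ucker vector and $P\setminus a$ is non-zero, then $P\setminus a$ is a Pl\"ucker vector, and
\begin{equation}\label{eq:covector}
D_I(P)\setminus a\in\cV^*(P\setminus a)\qquad\text{for every } I\in\tbinom E{r-1}\,,
\end{equation}
whether or not $I$ contains $a$.

\section{Matroids over tropical extensions}\label{sec:main}

In this section $P\colon\binom Er\to F[\Gamma]$ is an arbitrary non-zero function.
The tract $F$ is arbitrary until Section~\ref{sec:proof}.

\subsection{Initial matroids}

\begin{definition}
Let $\bu\in\Gamma^E$.
The \emph{weight} of $B\in\binom Er$ is $w_\bu(B)=|P(B)|-\sum_{e\in B}u_e$, and $B$ is \emph{$\bu$-minimal} if it has least weight.
The \emph{initial function} of $P$ and the \emph{initial part} of a tuple $X\in F[\Gamma]^E$ are
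\[
P^\bu(B)=\begin{cases}\theta(P(B))& B\text{ is $\bu$-minimal}\\ \zero&\text{otherwise}\end{cases}
\quad,\qquad
X^\bu_e=\begin{cases}\theta(X_e)& e\text{ minimises }|X_e|+u_e\\ \zero&\text{otherwise}\end{cases}\,.
\]
\end{definition}

Note that $P^\bu$ is non-zero.
The weight $w_\bu(J-e)$ differs from $|C_J(P)_e|+u_e$ by a constant independent of $e$, and likewise $w_\bu(I+e)$ from $|D_I(P)_e|-u_e$.
Hence
\begin{equation}\label{eq:initial}
\begin{aligned}
C_J(P^\bu)&=C_J(P)^{\bu}&&\text{if $J$ contains a $\bu$-minimal set, and is zero otherwise;}\\
D_I(P^\bu)&=D_I(P)^{-\bu}&&\text{if $I$ lies in a $\bu$-minimal set, and is zero otherwise.}
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:orth}
Let $C,D\in F[\Gamma]^E$.
If $C\perp D$, then $C^\bu\perp D^{-\bu}$.
The converse holds if the supports of $C^\bu$ and $D^{-\bu}$ meet.
\end{lemma}
\begin{proof}
There is nothing to prove if these supports are disjoint.
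If they meet, some index minimises both brackets in
\[
|C_eD_e|=(|C_e|+u_e)+(|D_e|-u_e)\,.
\]
The indices minimising $|C_eD_e|$ are then exactly those minimising both brackets.
So $\sum_eC^\bu_eD^{-\bu}_e$ is the sum in $F$ that decides whether $\sum_eC_eD_e$ is null.
\end{proof}

This gives the `only if' direction of Theorem~\ref{thm:A}, together with an extra statement for use in the induction.

\begin{proposition}\label{prop:easy}
If $P$ is a Pl\"ucker vector, then so is $P^\bu$, and $C_J(P)^\bu\in\cV(P^\bu)$ for every $J\in\binom E{r+1}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:orth} we have $C_J(P)^\bu\perp D_I(P)^{-\bu}$ for all $I$ and $J$.
By~\eqref{eq:initial}, this remains true when we replace the second tuple by $D_I(P^\bu)$, and then the first by $C_J(P^\bu)$.
\end{proof}

\subsection{Choosing the weights}

We first show that orthogonality to $D_I(P)$ can be tested in a single initial function.
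Say that $\bu$ \emph{detects} the pair $(C,I)$, where $C\in F[\Gamma]^E$ and $I\in\binom E{r-1}$, if there is $k\notin I$ such that $I+k$ is $\bu$-minimal and $C^\bu_k\ne\zero$.

\begin{lemma}\label{lem:detect}
Let $C\in F[\Gamma]^E$ and $D=D_I(P)$.
\begin{enumerate}[label=(\roman*)]
\item If the supports of $C$ and $D$ meet, then some $\bu\in\Gamma^E$ detects $(C,I)$.
\item If $\bu$ detects $(C,I)$ and $C^\bu\perp D_I(P^\bu)$, then $C\perp D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $k$ minimising $m=|C_k|+|D_k|$, which is finite.
Put $u_e=|D_e|$ if $D_e\neq\zero$, and otherwise take $u_e$ large enough that $|C_e|+u_e\ge m$.
Then
\[
|C_e|+u_e\ge m\quad\text{and}\quad|D_e|-u_e\ge0\qquad\text{for all }e\,,
\]
with equalities at $k$.
Thus $C^\bu_k\ne\zero$, and $I+k$ has least weight among the sets containing $I$.

Now add $t=w_\bu(I+k)-\min w_\bu\ge0$ to $u_i$ for each $i\in I$.
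The displayed inequalities persist, as $D$ vanishes on $I$.
Sets containing $I$ lose weight $(r-1)t$, and all other sets lose at most $(r-2)t$.
So $I+k$ becomes minimal.

(ii) By~\eqref{eq:initial}, $D_I(P^\bu)=D^{-\bu}$.
Both this tuple and $C^\bu$ are non-zero at $k$, so Lemma~\ref{lem:orth} applies.
\end{proof}

The second lemma makes initial functions compatible with deletion.

\begin{lemma}\label{lem:tie}
Suppose that $P\setminus a$ is non-zero.
Any $\bu\in\Gamma^E$ can be changed, in the coordinate $u_a$ only, so that all minimal sets stay minimal and some minimal set avoids $a$.
After this change,
\[
P^\bu\setminus a=(P\setminus a)^{\bu\setminus a}\,.
\]
\end{lemma}
\begin{proof}
If some minimal set avoids $a$, change nothing.
Otherwise, lower $u_a$ by $\delta=\min_{B\not\ni a}w_\bu(B)-\min_Bw_\bu(B)$.
This adds $\delta$ to the weights of the sets containing $a$ and fixes the other weights.
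The old minimal sets are now tied with the lightest sets avoiding $a$, and all of these are minimal.
In both cases $P$ and $P\setminus a$ end up with the same least weight, which gives the formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

\begin{proof}
The `only if' direction is Proposition~\ref{prop:easy}.
For the converse, suppose that every $P^\bu$ is a Pl\"ucker vector.
We use induction on $|E|$; when $|E|=r$ there are no relations to check.

Let $C=C_J(P)$ and $D=D_I(P)$.
To prove $C\perp D$, we may assume that their supports meet and that $I\not\subset J$.
Pick $a\in I\setminus J$.
Then $C_a=\zero$, and $P\setminus a$ is non-zero because $C$ is.

By Lemma~\ref{lem:tie}, every initial function $(P\setminus a)^\bv$ has the form $P^\bu\setminus a$, and so is a Pl\"ucker vector.
By induction, $P\setminus a$ is a Pl\"ucker vector.

Choose $\bu$ detecting $(C,I)$ by Lemma~\ref{lem:detect}(i), and change $u_a$ as in Lemma~\ref{lem:tie}.
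The new $\bu$ still detects $(C,I)$, since minimal sets stay minimal and $C^\bu$ does not depend on $u_a$.
Consider the Pl\"ucker vector
\[
Q=P^\bu\setminus a=(P\setminus a)^{\bu\setminus a}
\]
over $F$.
The first description of $Q$ and~\eqref{eq:covector} give
\[
D_I(P^\bu)\setminus a\in\cV^*(Q)\,.
\]
The second description and Proposition~\ref{prop:easy}, applied to $P\setminus a$, give
\[
C^\bu\setminus a=C_J(P\setminus a)^{\bu\setminus a}\in\cV(Q)\,.
\]
As $F$ is perfect, these two tuples are orthogonal.
Since $C^\bu_a=\zero$, this says that $C^\bu\perp D_I(P^\bu)$.
Hence $C\perp D$ by Lemma~\ref{lem:detect}(ii).
\end{proof}

\section{Further matroid structures}\label{sec:further}

\subsection{Weak matroids}

The \emph{three-term relations} are the Pl\"ucker relations with $|J\setminus I|=3$.
For these, perfection is not needed, and we recover~\cite[Theorem~3.6]{Smith}.

\begin{theorem}[Smith]\label{thm:weak}
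Let $F$ be any tract.
A non-zero function $P\colon\binom Er\to F[\Gamma]$ satisfies the three-term relations if and only if $P^\bu$ does for every $\bu\in\Gamma^E$.
\end{theorem}
\begin{proof}
The proof of Proposition~\ref{prop:easy} treats each relation separately, which gives the `only if' direction.

Conversely, let $|J\setminus I|=3$, so that $I\setminus J=\{a\}$, and assume that the supports of $C=C_J(P)$ and $D=D_I(P)$ meet.
By Lemma~\ref{lem:tie}, the hypothesis passes to non-zero deletions.
Deleting the elements outside $I\cup J$, we may thus assume that $E=J+a$.
Choose $\bu$ as in Section~\ref{sec:proof}, so that it detects $(C,I)$ and some minimal set avoids $a$.
That set lies in $J$, so $C^\bu=C_J(P^\bu)$ by~\eqref{eq:initial}.
This tuple is orthogonal to $D_I(P^\bu)$ by hypothesis, and Lemma~\ref{lem:detect}(ii) gives $C\perp D$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:weak} concerns weak matroids as defined in~\cite{Smith}.
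The definition in~\cite{BB} also requires the support to be the set of bases of a matroid, and this is needed for weak matroids to be strong.
For example, the indicator function of $\{123,456\}$ satisfies all three-term relations over $\KK$, but is not a Pl\"ucker vector.
A proof of Theorem~\ref{thm:A} through weak matroids must therefore also examine the support of $P$.
The proof in Section~\ref{sec:main} needs no such step.
\end{remark}

\subsection{Flag matroids}

Pl\"ucker vectors $P_1,\dots,P_\ell$ of ranks $r_1\le\dots\le r_\ell$ define a \emph{flag matroid}~\cite{JL} if
\begin{equation}\label{eq:flag}
C_J(P_j)\perp D_I(P_i)\qquad\text{for all } i<j,\ I\in\tbinom E{r_i-1},\ J\in\tbinom E{r_j+1}\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}, either condition implies that all $P_i$ and all $P_i^\bu$ are Pl\"ucker vectors.
The relations~\eqref{eq:flag} pass to initial functions by Lemma~\ref{lem:orth} and~\eqref{eq:initial}.

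Conversely, let $C=C_J(P_j)$ and $D=D_I(P_i)$ with $i<j$, and assume that their supports meet.
Apply Lemma~\ref{lem:detect}(i) to the function $P_i$ to obtain $\bu$ detecting $(C,I)$.
Then $D_I(P_i^\bu)\in\cV^*(P_j^\bu)$ by hypothesis, and $C^\bu\in\cV(P_j^\bu)$ by Proposition~\ref{prop:easy}.
These tuples are orthogonal as $F$ is perfect, so $C\perp D$ by Lemma~\ref{lem:detect}(ii).
\end{proof}

\begin{remark}\label{rem:nontoric}
For $\bu$ with a set $Z$ of infinite coordinates, Smith defines the initial matroid by contracting $Z$, taking the initial matroid for the remaining coordinates, and restoring $Z$ as coloops.
Each of these steps sends flag matroids to flag matroids.
For the first, contracting the same set in every constituent of a flag matroid over any tract gives a flag matroid~\cite[Theorem~2.14]{JL}.
The second is Theorem~\ref{thm:B}.
The third pads circuits and cocircuits with zeros and adds cocircuits supported on single elements of $Z$, which preserves~\eqref{eq:flag}.
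Theorem~\ref{thm:B} therefore also holds with $\bu$ ranging over $(\Gamma\cup\{\infty\})^E$, which is its form in~\cite{Smith}.
\end{remark}

\end{document}
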